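\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathbf e}

\begin{document}
\title{Avoidable and unavoidable order-size pairs in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n(m,f)$ be the set of all $e$ such that every bipartite graph with $n$ vertices in each part and $e$ edges has an induced subgraph with $m$ vertices in each part and $f$ edges, and let $\sigma(m,f)=\limsup_{n\to\infty}|S_n(m,f)|/n^2$. This is the bipartite form of a problem of Erd\H{o}s, F\"uredi, Rothschild and S\'os. Axenovich and Weber asked whether some pair $(m,f)$ is absolutely avoidable, meaning that $S_n(m,f)$ is empty for all large $n$. We show that such pairs exist for every $m\ge8$, and we find a transition at $f=m^{3/2+o(1)}$: below it almost all pairs are absolutely avoidable, while above it almost all pairs satisfy $\sigma(m,f)>0$. We also determine the pairs with $\sigma(m,f)=1$ and show that all other pairs satisfy $\sigma(m,f)\le\frac12$. The proofs combine Ramsey theory with estimates for products in residue classes.
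\end{abstract}

\section{Introduction}
Tur\'an-type problems ask how many edges force a given subgraph. Erd\H{o}s, F\"uredi, Rothschild and S\'os \cite{EFRS} proposed a version in which the subgraph must be induced, but only its order and size are prescribed. Say that $e$ \emph{forces} the pair $(m,f)$ if every graph with $n$ vertices and $e$ edges has $m$ vertices spanning exactly $f$ edges. The \emph{forcing density} of $(m,f)$ is the upper limit, as $n\to\infty$, of the proportion of such $e$. It was shown in \cite{EFRS} that the majority of pairs have density $0$, that five pairs have density $1$, and that all others have density at most $\frac23$. He, Ma and Zhao \cite{HMZ} replaced $\frac23$ by the optimal constant.

\begin{thm}[\cite{EFRS,HMZ}]\label{thm:graphs}
For graphs, the pairs $(2,0)$, $(2,1)$, $(4,3)$, $(5,4)$ and $(5,6)$ have forcing density $1$. Every other pair with $m\ge 2$ has forcing density at most $\frac12$.
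\end{thm}

Axenovich and Weber \cite{AW} called a pair \emph{absolutely avoidable} if, for all large $n$, no $e$ at all forces it, and they constructed infinitely many such pairs for graphs. For hypergraphs, see Weber \cite{W} and Axenovich, Balogh, Clemen and Weber \cite{ABCW}.

This paper concerns the bipartite setting, also introduced in \cite{AW}. Let $m\ge2$ and $0\le f\le m^2$. Let $S_n(m,f)$ be the set of all $e\in\{0,\dots,n^2\}$ such that every bipartite graph with two parts of size $n$ and with $e$ edges has an induced subgraph with $m$ vertices in each part and exactly $f$ edges. Put
\[
\sigma(m,f)=\limsup_{n\to\infty}\frac{|S_n(m,f)|}{n^2}.
\]
From now on, $(m,f)$ is \emph{absolutely avoidable} if $S_n(m,f)=\emptyset$ for all large $n$.

The construction of \cite{AW} for graphs uses pairs that cannot be realized by the disjoint union of a clique and a forest. Its authors observed that this has no bipartite counterpart, since every $f\le m^2/2$ is realized by the disjoint union of a biclique and a forest. They left the following open.

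\begin{question}[\cite{AW}]\label{q}
Does the bipartite setting admit an absolutely avoidable pair?
\end{question}

Our first result gives a positive answer, and shows that such pairs are typical when $f$ is small. Let $\delta=1-(1+\log\log2)/\log2=0.086\ldots$ and $\Lambda(x)=(\log x)^{\delta}(\log\log x)^{3/2}$.

\begin{thm}\label{thm:avoid}
\begin{itemize}
\item[(i)] For every $m\ge8$, the pair $(m,4m-1)$ is absolutely avoidable.
\item[(ii)] Let $X=X(m)$ satisfy $X/m\to\infty$ and $X=o\big(m^{3/2}\Lambda(m)^{1/2}\big)$. Then $(m,f)$ is absolutely avoidable for all but $o(X)$ integers $f\in[0,X]$.
\end{itemize}
\end{thm}

Our second result is the bipartite analogue of Theorem~\ref{thm:graphs}. It involves an explicit set $\cF(m)$, defined in \eqref{eq:F} below. This set contains all multiples of $m$ in $[0,m^2]$ and misses only $O(m^{3/2}\sqrt{\log m})$ integers of that interval.

\begin{thm}\label{thm:gap}
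If $f\notin\cF(m)$, then $\sigma(m,f)=0$. If $f\in\cF(m)$, and either $m\mid f$ or $f\equiv0,1\pmod{m-1}$, then $\sigma(m,f)=1$. In all other cases $\sigma(m,f)\le\frac12$.
\end{thm}

Our third result shows that the range in Theorem~\ref{thm:avoid} (ii) is best possible up to a factor smaller than $\sqrt{\log m}$. It also shows that, in contrast with graphs, almost all pairs have positive density.

\begin{thm}\label{thm:positive}
Let $X=X(m)\le m^2$ satisfy $X/(m^{3/2}\sqrt{\log m})\to\infty$. Then $\sigma(m,f)>0$ for all but $o(X)$ integers $f\in[0,X]$. Moreover, for every $\epsilon>0$ there is $c>0$ such that, for all large $m$, all but $\epsilon m^2$ values of $f$ satisfy $\sigma(m,f)\ge c$.
\end{thm}

Theorem~\ref{thm:avoid} rests on hereditary classes that realize almost every number of edges, but miss many numbers close to $0$. For the most important of these classes, the numbers realized are governed by the multiplication table modulo $m$. The other two theorems rest on a structural converse: apart from these classes, the only obstructions are graphs in which every vertex of one part has bounded degree in the graph or in its bipartite complement.

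Section~2 fixes notation and lists the results we quote. Sections~3, 4 and 5 prove Theorems~\ref{thm:avoid}, \ref{thm:gap} and \ref{thm:positive}, respectively. Section~6 contains some open problems.

\section{Preliminaries}
We identify a bipartite graph with its biadjacency matrix. All matrices have entries $0$ and $1$, and the order of rows and of columns is irrelevant. The \emph{weight} of $M$ is its number of ones. The \emph{complement} $\overline M$ is obtained by flipping all entries. We call $M$ \emph{$f$-free} if no $m\times m$ submatrix has weight $f$. Taking complements shows that $\sigma(m,f)=\sigma(m,m^2-f)$.

For a class $\cC$ of matrices, let $W_N(\cC)$ be the set of weights of its $N\times N$ members. If $\cC$ is hereditary, that is, closed under taking submatrices, then
\begin{equation}\label{eq:her}
f\notin W_m(\cC)\quad\Longrightarrow\quad S_n(m,f)\cap W_n(\cC)=\emptyset.
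\end{equation}

A \emph{blow-up} of a matrix replaces each row and each column by any number of copies, possibly none. Each entry then becomes a \emph{block}. A \emph{core} is a $2\times2$ matrix with distinct rows and distinct columns. Put
\[
B=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
I=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
T=\begin{pmatrix}1&1\\1&0\\0&1\end{pmatrix}.
\]
The cores are $B$, $\overline B$ and $I$. For a core $P$ and $i,j\in\{1,2\}$, the \emph{matching class} $\cM(P,i,j)$ consists of the matrices obtained from a blow-up of $P$ by flipping some entries of the block $(i,j)$, no two in the same row or column. Let $\cT$ and $\overline\cT$ be the classes of blow-ups of $T$ and $\overline T$. The matching classes, $\cT$ and $\overline\cT$ are the \emph{basic classes}. They are hereditary, and we define
\begin{equation}\label{eq:F}
\cF(m)=\bigcap_{\cC\text{ basic}}W_m(\cC).
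\end{equation}
This set is invariant under $f\mapsto m^2-f$. It contains the multiples of $m$ in $[0,m^2]$, because every basic class contains all matrices with constant rows.

The first lemma is the standard deletion argument; compare \cite{EFRS,W}.

\begin{lem}\label{lem:sparse}
Let $2\le f\le m^2/2$ and $0<\gamma<2-\frac{2m-2}{f-1}$. Then $S_n(m,f)\subseteq(n^\gamma,n^2-n^\gamma)$ for all large $n$.
\end{lem}
\begin{proof}
Make each entry a one independently with probability $p=2n^{\gamma-2}$. The expected number of sets of $f$ ones lying in a common $m\times m$ submatrix is $O(n^{2m}p^f)=o(pn^2)$. Delete a one from each such set, and then delete further ones. In this way we realize every weight up to $n^\gamma$ by a matrix whose $m\times m$ submatrices all have weight less than $f$. Such a matrix and its complement are both $f$-free.
\end{proof}

A \emph{sunflower} is a family of sets, not necessarily distinct, any two of which meet in the same set, the \emph{kernel}. Removing the kernel from the members leaves the \emph{petals}, which may be empty.

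\begin{lem}[\cite{KST,ER}]\label{lem:classical}
\begin{itemize}
\item[(i)] An $n\times n$ matrix with no $K\times K$ all-one submatrix has weight $O_K(n^{2-1/K})$.
\item[(ii)] For all $K$ and $t$ there is $L$ such that any $L$ sets of size at most $K$, not necessarily distinct, include a sunflower with $t$ members.
\end{itemize}
\end{lem}

The last two lemmas are from number theory. We write $\e(\theta)=\exp(2\pi i\theta)$, and $\bar y$ for the inverse of $y$ modulo $N$. The fractional part of $\theta$ is $\{\theta\}$, and its distance to the nearest integer is $\|\theta\|$.

\begin{lem}[Ford \cite{F}]\label{lem:ford}
For $Z\ge3$, the number of distinct products of two positive integers not exceeding $Z$ is $O(Z^2/\Lambda(Z))$.
\end{lem}

\begin{lem}[Weil's bound with completion, see {\cite[Chapters 11 and 12]{IK}}]\label{lem:weil}
For integers $a$ and $1\le H\le N$, and every $\epsilon>0$,
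\[
\sum_{1\le y\le H,\ (y,N)=1}\e(a\bar y/N)\ll_\epsilon N^{1/2+\epsilon}(a,N)^{1/2}.
\]
\end{lem}

\section{Proof of Theorem~\ref{thm:avoid}}
\subsection{The weights of the basic classes}
Correcting a rigid construction by adding or removing a sparse graph is an idea of \cite{EFRS}, developed in \cite{W,ABCW}. Here a matching is enough.

\begin{lem}\label{lem:matching}
There is an absolute constant $c_0$ such that, for every matching class $\cC$ and every $N$, the set $W_N(\cC)$ contains all integers $g\in[c_0N^{3/2},N^2-c_0N^{3/2}]$.
\end{lem}
\begin{proof}
Given $0\le D\le N^2$, let $v$ be the least integer with $v>\sqrt D$ and $v\equiv N\pmod2$. Then $0<v^2-D\le4N+4$. The products $(v+2t)(v-2t)$, $t=0,1,\dots$, fall to $D$ or below after $O(\sqrt N)$ steps, each of size $O(\sqrt N)$. Hence there are integers $\alpha\equiv\beta\equiv N\pmod2$ with
\[
\alpha,\beta=\sqrt D+O(\sqrt N),\qquad \alpha\beta=D+O(\sqrt N),
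\]
and we may require either $\alpha\beta\ge D$ or $\alpha\beta\le D$.

For the core $B$, take $D=g$ and the blow-up whose block of ones is $\alpha\times\beta$. Note that $\sqrt g\ge\sqrt{c_0N}$ and $N-\sqrt g\ge c_0\sqrt N/2$. For the core $I$, take $D=|2g-N^2|$, so that $N-\sqrt D\ge c_0\sqrt N$. Use $(N+\alpha)/2$ copies of the first row and $(N\pm\beta)/2$ copies of the first column, where $\pm$ is the sign of $2g-N^2$. The weight is then $(N^2\pm\alpha\beta)/2$.

In both cases the weight differs from $g$ by $O(\sqrt N)$, in a direction of our choice. If $c_0$ is large, both sides of every block exceed this difference, so flipping a matching in the prescribed block corrects it. The core $\overline B$ follows by complementation.
\end{proof}

The next lemma treats $\cT$. Its first part uses a mean square estimate, as He, Ma and Zhao \cite{HMZ} did for the sizes of unions of cliques. The estimate needed here is of the type proved by Garaev and Karatsuba \cite{GK} for products in residue classes, and we include the proof.

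\begin{lem}\label{lem:T}
\begin{itemize}
\item[(i)] All but $O(N^{3/2}\sqrt{\log N})$ integers of $[0,N^2]$ belong to $W_N(\cT)$.
\item[(ii)] If $N$ is large, $N^{19/10}\le g\le N^2-N^{19/10}$ and $(g,N)\le\sqrt N$, then $g\in W_N(\cT)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $sN\le g<(s+1)N$ with $0\le s<N$, and put $s^*=\min\{s,N-1-s\}$. We first show that $g\in W_N(\cT)$ whenever there are integers $y,w$ with
\begin{equation}\label{eq:cong}
yw\equiv-g\pmod N,\qquad 1\le y\le s^*/4,\qquad s+1\le w\le3s/2.
\end{equation}
Consider the integer $t=g/N+y(w/N-1)$. We have $2t\ge2(s-y)\ge w$ and $t\le s+1+y/2\le N$. Also $t\le w$: if $w\le N$ then $t\le g/N<w$, and otherwise $t\le N<w$. Now take $2t-w$, $N-t$ and $w-t$ copies of the three rows of $T$, and $y$ and $N-y$ copies of its columns. This $N\times N$ matrix has weight $N(t+y)-yw=g$.

Assume from now on that $N$ is large and $s^*\ge\sqrt{N\log N}$, and put $H=\lfloor s^*/4\rfloor$. Let $\psi(w)$ be the number of ways to write $w=s+1+a+b$ with $0\le a,b<H$. It is supported on $[s+1,3s/2]$. For $\widehat\psi(h)=\sum_w\psi(w)\e(hw/N)$ we have
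\begin{equation}\label{eq:fejer}
|\widehat\psi(h)|\le\min\{H^2,N^2/h^2\}\quad(0<|h|\le N/2),\qquad \sum_{h\bmod N}|\widehat\psi(h)|=NH.
\end{equation}
Let $Y\subseteq[1,H]$ be a set of integers coprime to $N$. The number of solutions of \eqref{eq:cong} with $y\in Y$, counted with weight $\psi(w)$, is
\begin{equation}\label{eq:count}
\frac{|Y|H^2}{N}+E(g),\qquad E(g)=\frac1N\sum_{h\ne0}\widehat\psi(h)\sum_{y\in Y}\e(hg\bar y/N),
\end{equation}
where $h$ runs over $(-N/2,N/2]$.

(i) Let $Y$ be the set of primes in $(H/2,H]$ not dividing $N$. They exceed $\sqrt N$, and $|Y|\gg H/\log N$. By orthogonality,
\[
\sum_{g=sN}^{(s+1)N-1}|E(g)|^2\le\frac1N\sum_{\substack{h_1,h_2\ne0,\ y_1,y_2\in Y\\ h_1y_2\equiv h_2y_1\ (\mathrm{mod}\ N)}}|\widehat\psi(h_1)\widehat\psi(h_2)|.
\]
Fix $h_1$ and $y_2$, and let $A\ge N/H$. If $|h_2|\le A$, the nonzero integer $h_2y_1$ has $O(AH/N)$ possible values. Each is at most $N^2$ in absolute value, so it has at most four prime factors in $Y$. Hence there are $O(AH/N)$ pairs $(h_2,y_1)$ with $|h_2|\le A$. Summing over $A=2^iN/H$ and using \eqref{eq:fejer}, we see that $|\widehat\psi(h_2)|$ sums to $O(H^2)$ over all pairs $(h_2,y_1)$. Therefore $\sum_g|E(g)|^2\ll|Y|H^3$.

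It follows that \eqref{eq:count} vanishes for $O(N^2/(|Y|H))=O(N^2\log N/(s^*)^2)$ values of $g\in[sN,(s+1)N)$. Summing over $s$, with the trivial bound $N$ when $s^*<\sqrt{N\log N}$, proves (i).

(ii) Now $H\gg N^{9/10}$. Let $Y$ consist of all integers in $[1,H]$ coprime to $N$. By inclusion--exclusion $|Y|\gg HN^{-\epsilon}$, so the main term in \eqref{eq:count} is $\gg HN^{4/5-\epsilon}$. From \eqref{eq:fejer} we get $|\widehat\psi(h)|\le HN/|h|$. Lemma~\ref{lem:weil} then gives
\[
E(g)\ll HN^{3/4+\epsilon}\sum_{1\le h\le N}\frac{(h,N)^{1/2}}{h}\ll HN^{3/4+2\epsilon}.
\]
With $\epsilon=1/100$, we conclude that \eqref{eq:count} is positive.
\end{proof}

Taking complements, Lemma~\ref{lem:T} (i) also holds for $\overline\cT$. Together with Lemma~\ref{lem:matching}, this yields
\begin{equation}\label{eq:Fsize}
|\{0,\dots,N^2\}\setminus\cF(N)|=O(N^{3/2}\sqrt{\log N}).
\end{equation}
In the opposite direction, small weights of $\cT$ come from small products.

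\begin{lem}\label{lem:small}
If $g\in W_m(\cT)$ and $g\le m^2/4$, then $g\equiv-ab\pmod m$ for some integers $0\le a,b\le4g/m$.
\end{lem}
\begin{proof}
Write $g=km+xy+x'(m-y)$, where $k,x,x'$ are the numbers of copies of the rows of $T$ and $y$ is the number of copies of its first column. By symmetry assume $y\le m/2$. Then $k+x'\le2g/m\le m/2$. Thus $x\ge m/2$, and so $y\le2g/m$. Finally $g\equiv y(x-x')\equiv-y(k+2x')\pmod m$.
\end{proof}

\subsection{Completing the proof}
(i) Let $f=4m-1$ with $m\ge8$, so that $f\le m^2/2$. A member of $\cC=\cM(\overline B,2,2)$ has $a$ all-one rows, $b$ all-one columns and zeros elsewhere, with a matching removed where these rows and columns cross. Suppose it is $m\times m$.
\begin{itemize}
\item If $a+b\le3$, its weight is at most $3m$.
\item If $a+b=4$, its weight is $4m$ or at most $4m-3$.
\item If $a+b\ge5$, any five of these rows and columns contain at least $5m-6-2\ge4m$ ones.
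\end{itemize}
So $f\notin W_m(\cC)$. By \eqref{eq:her} and Lemma~\ref{lem:matching}, every element of $S_n(m,f)$ is within $c_0n^{3/2}$ of $0$ or $n^2$. Lemma~\ref{lem:sparse} applies with some $\gamma>3/2$ and excludes these values for large $n$.

\medskip
(ii) We claim that $(m,f)$ is absolutely avoidable if $20m\le f\le m^2/2$ and neither $f$ nor $f-1$ lies in $W_m(\cT)$. By Lemma~\ref{lem:sparse}, it is enough to consider $n^\gamma<e<n^2-n^\gamma$ for some $\gamma>19/10$. The numbers $(e,n)$ and $(e-1,n)$ are coprime divisors of $n$, so one of them is at most $\sqrt n$. By Lemma~\ref{lem:T} (ii), we can obtain an $n\times n$ matrix of weight $e$ from a member of $\cT$ by changing at most one zero to a one. Its $m\times m$ submatrices have weights in $W_m(\cT)+\{0,1\}$, so it is $f$-free. This proves the claim.

Let $Z=4X/m$. By Lemma~\ref{lem:ford}, there are $o(m)$ products of two integers in $[0,Z]$. Indeed, this is trivial if $Z\le m^{1/4}$, and otherwise $\Lambda(Z)\gg\Lambda(m)$. By Lemma~\ref{lem:small}, the set $W_m(\cT)\cap[0,X]$ meets $o(m)$ residue classes modulo $m$, and hence has $o(X)$ elements. As $20m=o(X)$, the claim applies to all but $o(X)$ integers $f\le X$. \qed

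\section{Proof of Theorem~\ref{thm:gap}}
\subsection{The structure of $f$-free matrices}
A matrix is \emph{$K$-split} if every row has at most $K$ ones or at most $K$ zeros. It is \emph{$K$-simple} if there are two rows and two columns, meeting in a core, such that all but at most $K$ rows are copies of these rows and all but at most $K$ columns are copies of these columns.

\begin{thm}\label{thm:structure}
For every $m$ there is $K$ with the following property. Let $f\in\cF(m)$, and let $M$ be an $f$-free matrix containing a $K\times K$ all-one submatrix and a $K\times K$ all-zero submatrix. Then $M$ is $K$-simple, or $M$ or its transpose is $K$-split.
\end{thm}
\begin{proof}
Otherwise there is one $f\in\cF(m)$ with a counterexample for every $K$. Let $M$ be an ultraproduct of these counterexamples over a nonprincipal ultrafilter. Call a row \emph{mixed} on a set of columns if it has infinitely many ones and infinitely many zeros there, and define mixed columns likewise. By {\L}o\'s's theorem, $M$ is $f$-free and is not $K$-simple for any $K$. It has a mixed row, a mixed column, an infinite all-one submatrix and an infinite all-zero submatrix. Here an infinite submatrix has infinitely many rows and infinitely many columns. In an infinite blow-up, every row and every column has infinitely many copies.

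\begin{claim}\label{clm:forbidden}
Neither $M$ nor its transpose contains any of the following:
\begin{itemize}
\item[(a)] rows $r_1,r_2,\dots$ and columns $c_1,c_2,\dots$ such that $M(r_i,c_j)$ takes one value whenever $i<j$ and the other whenever $i>j$;
\item[(b)] an infinite set $C$ of columns, with infinitely many rows that are all-one on $C$, infinitely many that are all-zero on $C$, and a row that is mixed on $C$;
\item[(c)] an infinite blow-up of a matrix with three distinct rows;
\item[(d)] an infinite blow-up of a core, with a row that is mixed on one of its two column classes.
\end{itemize}
\end{claim}
\begin{proof}
Each of (a) and (b) contains every $m\times m$ matrix in which all rows but one are constant. These matrices realize all weights.

In (c), two columns suffice to distinguish the three rows. So we get an infinite blow-up of $T$, of $\overline T$, or of the matrix with rows $11$, $10$, $00$. The first two contain weight $f$ because $f\in\cF(m)$, and the third contains (b).

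In (d), shrink the other column class so that the extra row has a constant value $\tau$ on it. If the column of the core corresponding to the mixed class is not constant, we have (b). Otherwise, taking complements if necessary, we may assume that the core is $B$ and that the mixed class is its second column. Since $f\in W_m(\cM(B,2,2))$, we have $f=xy+z$ with $0\le x,y\le m$ and $0\le z\le\min\{m-x,m-y\}$.

If $z=0$, a blow-up of $B$ has weight $f$. If $x=0$, the extra row and $m-1$ zero rows give weight $z$ inside the mixed class. Otherwise $1\le x\le m-1$. Take the extra row, $x-\tau$ copies of the first row and $m-1-x+\tau$ copies of the second. Take $y$ columns from the first class, and $m-y$ from the second in which the extra row has exactly $z$ ones. The weight is $xy+z$.
\end{proof}

Given infinite sets of rows and of columns, enumerate a sequence from each and apply Ramsey's theorem. We may assume that $M(r_i,c_j)$ is constant for $i<j$ and constant for $i>j$. By (a) the two values agree, so the odd-indexed rows and even-indexed columns form a constant block. Thus we can make finitely many infinite blocks constant by passing to infinite subsets. (A finite form of this step appears in \cite{ABCW}.)

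\medskip
\emph{Step 1: $M$ contains an infinite blow-up of a core.} Make constant the four blocks formed by the rows and columns of the all-one and all-zero submatrices. We get a $2\times2$ matrix with diagonal entries $1$ and $0$. Suppose it is not a core. Then, after transposing if necessary, there are infinite row sets $R_1$ and $R_0$ that are respectively all-one and all-zero on an infinite column set $C$.

Let $D_0$ and $D_1$ be the sets of zeros and of ones of a mixed row, and make the blocks $R_i\times D_j$ constant. By (b), there is $j$ for which the pair of values on $R_1\times D_j$ and $R_0\times D_j$ is not $(1,0)$. Then $R_1,R_0,C,D_j$ give a core. We fix an infinite blow-up of a core $P$.

\medskip
\emph{Step 2: $M$ has finitely many distinct rows.} Suppose not. We use an infinite form of the theorem of Balogh and Bollob\'as \cite{BB} on unavoidable traces. Start with infinitely many distinct rows and choose a column $c_1$ that is not constant on them. Keep infinitely many rows on which $c_1$ is constant, and let $r_1$ be a row with the other value. Repeat this with the rows kept. Passing to a subsequence, and using Ramsey's theorem and (a), we obtain $\alpha\in\{0,1\}$ such that $M(r_i,c_j)=\alpha$ exactly when $i\ne j$.

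Pass to a further subsequence and shrink the classes of $P$, so that the blocks between $\{r_i\}$ or $\{c_i\}$ and the classes of $P$ are constant. This extends $P$ to a $3\times3$ matrix with last diagonal entry $\alpha$. By using disjoint sets of indices for the $r_i$ and the $c_j$, we find an infinite blow-up of this matrix in $M$. By (c), its third row equals one of the first two, and the same holds for its third column. Delete the row and the column of $P$ that are repeated. What remains is an infinite blow-up of $P$ with an infinite matching flipped in one block. It contains every member of a matching class, and hence weight $f$, a contradiction.

\medskip
\emph{Step 3.} By Step 2, $M$ also has finitely many distinct columns. Call a row or column \emph{frequent} if it has infinitely many copies. By Step 1, there are frequent rows $r_1,r_2$ and frequent columns $c_1,c_2$ that meet in a core. Suppose that $r$ is a frequent row different from both $r_1$ and $r_2$. By (c), it agrees with one of them, say $r_1$, on $c_1$ and $c_2$. A column in which $r$ and $r_1$ differ is mixed on the set of their copies, contrary to (d). So there are only two frequent rows, and similarly only two frequent columns. Hence $M$ is $K$-simple for some $K$, a contradiction.
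\end{proof}

\begin{lem}\label{lem:simple}
For fixed $K$, the $K$-simple $n\times n$ matrices have $o(n^2)$ distinct weights.
\end{lem}
\begin{proof}
Such a matrix arises from one of boundedly many matrices by blowing up two rows and two columns that meet in a core $P$. Fix this bounded matrix, and let $a$ and $b$ be the numbers of copies of the first row and first column of $P$. The weight is $\kappa ab+ua+vb+w$, where $\kappa=P_{11}-P_{12}-P_{21}+P_{22}\ne0$. The integers $u,v,w$ do not depend on $a,b$, and $u,v=O(n)$. So the weight is determined by $(\kappa a+v)(\kappa b+u)$, which takes $o(n^2)$ values by Lemma~\ref{lem:ford}.
\end{proof}

\subsection{Split matrices}
Fix $f\in\cF(m)$ and the constant $K$ of Theorem~\ref{thm:structure}, and let $n$ be large. In a $K$-split $n\times n$ matrix, a row is \emph{light} if it has at most $K$ ones, and \emph{heavy} otherwise. The light rows and the heavy rows form the two \emph{sides}. The \emph{defects} of a row are its ones if it is light and its zeros if it is heavy. Its \emph{degree} is the number of its defects. If there are $k$ heavy rows, the weight is
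\begin{equation}\label{eq:weight}
e=kn+\sum_{r\text{ light}}\deg r-\sum_{r\text{ heavy}}\deg r.
\end{equation}

Let $L$ be large in terms of $m$ and $K$. A degree is \emph{popular} on a side if at least $L$ rows of that side have it. The rows whose degree is not popular on their side are \emph{exceptional}, and there are $O_m(1)$ of them. A side is \emph{flexible} if it has at least two popular degrees. A \emph{witness} is an $f$-free $K$-split $n\times n$ matrix in which both sides have a popular degree and some side is flexible. The complement of a witness for $f$ is a witness for $m^2-f$, with the sides exchanged.

\begin{lem}\label{lem:witness}
All but $o(n^2)$ integers of $[0,n^2]\setminus S_n(m,f)$ are weights of witnesses.
\end{lem}
\begin{proof}
Discard the weights of $K$-simple matrices, and the integers within $n^{2-1/(2K)}$ of $0$ or $n^2$. By Lemma~\ref{lem:classical} (i) and Theorem~\ref{thm:structure}, each remaining $e\notin S_n(m,f)$ is the weight of an $f$-free $K$-split matrix. By \eqref{eq:weight}, both sides have at least $\sqrt n-K$ rows, and so both have a popular degree. If neither side is flexible, then $e=kn+d(n-k)-d'k+O_m(1)$ for some $0\le d,d'\le K$. This leaves $O_m(n)$ values of $e$.
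\end{proof}

In a witness, for each side and each of its popular degrees, we select $m(K+1)$ rows of that degree whose sets of defect columns form a sunflower. We require that the petals of all selected rows be pairwise disjoint and avoid all kernels. This is possible for large $L$. Indeed, Lemma~\ref{lem:classical} (ii) provides much larger sunflowers, and we can choose from them greedily, since a forbidden column lies in at most one petal of each. A column is \emph{plain} if no selected row has a defect in it. All but $O_m(1)$ columns are plain.

Suppose that the light side is flexible. Consider two distinct light sunflowers $\cS_0,\cS_1$ and a heavy sunflower $\cS_2$. A column outside the petals is constant on each of them, and its three values form its \emph{pattern}. Plain columns have pattern $(0,0,1)$. For $j\ge1$, $c\ge0$ and $\tau,\lambda,\mu\in\{0,1\}$, consider the equation
\begin{equation}\label{eq:template}
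f=x(m-h)+c\lambda m+jv,\qquad\text{where }h=j(1-\tau)+c(1+\lambda-\mu),
\end{equation}
in integers $x\ge c$ and $v\ge0$ with $x+v\le m$.

\begin{lem}\label{lem:template}
In this setting the following hold.
\begin{itemize}
\item[(i)] If $j\le m$ columns have pattern $(0,1,\tau)$, or $j\le m$ columns have pattern $(1,0,\tau)$, then \eqref{eq:template} has no solution with these $j,\tau$ and $c=0$.
\item[(ii)] There is $\tau$ such that, whenever $c<m$ columns have pattern $(\lambda,\lambda,\mu)$, equation \eqref{eq:template} has no solution with these $\tau,c,\lambda,\mu$ and $j=1$.
\end{itemize}
\end{lem}
\begin{proof}
Take $x$ rows from $\cS_2$, $v$ rows from $\cS_1$ and $m-x-v$ rows from $\cS_0$. Take $j$ columns of pattern $(0,1,\tau)$, $c$ columns of pattern $(\lambda,\lambda,\mu)$ and $m-j-c$ plain columns. The weight is the right side of \eqref{eq:template}. As $\cS_0$ and $\cS_1$ may be exchanged, this proves (i). It also proves (ii) when their kernels differ.

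If the kernels are equal, then one of $\cS_0,\cS_1$ has nonempty petals, because their degrees differ. Take $m-x$ rows from it and $x$ rows from $\cS_2$. Take one column from each of $v$ of the petals of these light rows, the $c$ given columns, and $m-v-c\ge0$ plain columns. The weight is the right side of \eqref{eq:template} with $j=\tau=1$.
\end{proof}

For $\tau\in\{0,1\}$, put
\[
A_\tau(m)=\{x(m-1+\tau)+v:\ x,v\ge0,\ x+v\le m\}\cup\{0,m,2m,\dots,m^2\}.
\]
The plain columns of a witness give all multiples of $m$. So Lemma~\ref{lem:template} (ii) with $c=0$ shows that
\begin{equation}\label{eq:flex}
f\in A_0(m)\cap A_1(m)\quad\Longrightarrow\quad\text{no witness has a flexible light side.}
\end{equation}

\subsection{Completing the proof}
If $f\notin\cF(m)$, then $\sigma(m,f)=0$ by \eqref{eq:her} and \eqref{eq:Fsize}. So let $f\in\cF(m)$.

Consider the matrices whose rows form two groups, which are respectively all-one and all-zero outside at most one column, where this column equals $\tau$ throughout the first group. They form a hereditary class whose $N\times N$ weights are exactly $A_\tau(N)$, and $|A_\tau(n)|=n^2/2+O(n)$. By \eqref{eq:her} and complementation, $\sigma(m,f)\le\frac12$ unless
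\begin{equation}\label{eq:both}
f,\ m^2-f\in A_0(m)\cap A_1(m).
\end{equation}
If \eqref{eq:both} holds, then by \eqref{eq:flex} and complementation there are no witnesses. In that case $\sigma(m,f)=1$ by Lemma~\ref{lem:witness}.

It remains to decide when \eqref{eq:both} holds. It holds if $m\mid f$, so suppose $m\nmid f$. A blow-up of $T$ that uses both columns has no zero row, so $f>m$. Similarly $m^2-f>m$. Thus $f=my+z$ with $1\le y\le m-2$ and $1\le z\le m-1$.

Now $f\in A_1(m)$ if and only if $z\le m-y$, and $m^2-f\in A_1(m)$ if and only if $m-z\le y+1$. Both hold exactly when $y+z\in\{m-1,m\}$. As $2\le y+z\le2m-3$, this is equivalent to $f\equiv0,1\pmod{m-1}$. In this case $f=(y+1)(m-1)+v$ with $v\in\{0,1\}$, so $f\in A_0(m)$. The same argument applies to $m^2-f$. This proves Theorem~\ref{thm:gap}. \qed

\section{Proof of Theorem~\ref{thm:positive}}
\subsection{Small values of $f$}
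\begin{lem}\label{lem:low}
For $m\le X\le m^2/2$, the number of $f\le X$ with $\sigma(m,f)=0$ is $O(m^{3/2}\sqrt{\log m}+X^2/m^2)$.
\end{lem}
\begin{proof}
In the definition of $A_\tau(m)$, at most $x$ integers lie between the intervals belonging to $x$ and to $x+1$. So $O(X^2/m^2)$ integers $f\le X$ lie outside $A_0(m)\cap A_1(m)$. By \eqref{eq:Fsize}, it suffices to show that $\sigma(m,f)>0$ for $f\in\cF(m)\cap A_0(m)\cap A_1(m)$.

By \eqref{eq:flex}, the light side of a witness has a unique popular degree $d$. By \eqref{eq:weight}, the weight $e$ of the witness is within $2Kk+O_m(1)$ of $(k+d)n$. If $e\le n^2/(10K)$, then $k\le n/(10K)+O_m(1)$, and so $\|e/n\|\le\frac15+o(1)$. Hence no $e\le n^2/(10K)$ with $\|e/n\|\ge\frac14$ is the weight of a witness. Lemma~\ref{lem:witness} gives $\sigma(m,f)\ge1/(20K)$.
\end{proof}

\subsection{Typical values of $f$}
Fix a small $\epsilon>0$ and let $m$ be large in terms of $\epsilon$. Write $f=my+z$ with $0\le z<m$, and put $q=y/m$ and $\zeta=z/m$. We consider only $f\in\cF(m)$ with $\epsilon\le q\le1-\epsilon$.

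Let $b^+$ and $b^-$ be the largest sizes of petals on the light and heavy sides of a witness. Take $y$ heavy rows, $m-y$ light rows with petals of size $b^+$, and $m-z$ plain columns. If these petals contained $z$ columns in total, we would get weight $f$. The same reasoning applies to $y+1$ heavy rows with petals of size $b^-$. Therefore
\begin{equation}\label{eq:petals}
b^+(m-y)<z,\qquad b^-(y+1)<m-z.
\end{equation}
In particular $b^+,b^-<1/\epsilon$, and at least one of them is zero. We next bound the popular degrees independently of $m$.

\begin{lem}\label{lem:bounded}
There is an integer $C=C(\epsilon)$ such that, for all but $O(\epsilon m^2)$ values of $f$, every popular degree of every witness is at most $C$.
\end{lem}
\begin{proof}
We show that for large $C_1=C_1(\epsilon)$, all but $O(\epsilon m^2)$ values of $f$ have the following two properties.
\begin{itemize}
\item[(P1)] For each $\tau$, equation \eqref{eq:template} is solvable with $c=0$ and some $j\le C_1$.
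\item[(P2)] For each $\tau$ and each $(\lambda,\mu)\ne(0,1)$, it is solvable with $j=1$ and some $c\le C_1$.
\end{itemize}

For (P1), fix $y$ and $\tau$. Let $j\in[3/\epsilon,C_1]$ be prime, and put $h=j(1-\tau)$ and $x=\lfloor my/(m-h)\rfloor=y+O(C_1)$. For every $z$ we have
\[
0\le f-x(m-h)<2m\le j(m-x).
\]
So \eqref{eq:template} is solvable whenever $z$ lies in one particular residue class modulo $j$. By the Chinese remainder theorem, $m\prod_j(1-1/j)+O_{C_1}(1)$ values of $z$ avoid all these classes. This is at most $\epsilon m$ when $C_1$ is large.

For (P2), we have $h=1-\tau+c(1+\lambda-\mu)$ with $1+\lambda-\mu\in\{1,2\}$. If $q\in(0,1)$ is irrational, then for every $\zeta$ there is $c\ge0$ with $0<\{\zeta+hq\}<1-q$. Hence we can choose $C_1$ and $\theta>0$ so that, for all $(q,\zeta)$ in a subset of $[0,1]^2$ of area at least $1-\epsilon$, every choice of $\tau,\lambda,\mu$ admits $c\le C_1$ with
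\[
\theta\le\{\zeta+hq\}\le1-q-\theta.
\]
The set defined by these conditions is a finite union of polygons. It therefore contains all but $O(\epsilon m^2)$ of the points $(y/m,z/m)$. For such a point, put
\[
x=y+\lfloor\zeta+hq\rfloor-c\lambda,\qquad v=m\{\zeta+hq\}+h(x-y).
\]
These integers satisfy \eqref{eq:template}. Since $x-y=O(C_1)$, they also satisfy $x\ge c$, $v\ge0$ and $x+v\le m$ for large $m$.

Now suppose that both $f$ and $m^2-f$ have (P1) and (P2), and consider a witness. By complementation we may assume that its light side is flexible. Every selected sunflower then belongs to a triple $\cS_0,\cS_1,\cS_2$ as in Lemma~\ref{lem:template}. By that lemma, each of the seven patterns other than $(0,0,1)$ occurs in fewer than $C_1$ columns. So every kernel has fewer than $7C_1$ columns, and by \eqref{eq:petals} we may take $C=7C_1+\lceil1/\epsilon\rceil$.
\end{proof}

Put $\eta=\epsilon/C$ and $Q=C!$. All but $O(\epsilon m^2)$ values of $f$ satisfy
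\begin{equation}\label{eq:generic}
\|\zeta+jq\|\ge\eta\qquad\text{for all integers }0\le j\le2C.
\end{equation}
We now choose $(n,e)$ to resemble $(m,f)$, both in size and modulo $Q$.

\begin{lem}\label{lem:typical}
If $f$ satisfies \eqref{eq:generic} and the conclusion of Lemma~\ref{lem:bounded}, then $\sigma(m,f)\ge(\eta/(5CQ))^2$.
\end{lem}
\begin{proof}
Let $n\equiv m\pmod Q$ be large, and let $e=sn+r$, where
\[
s\equiv y,\quad r\equiv z\pmod Q,\qquad |s/n-q|,\ |r/n-\zeta|\le\frac{\eta}{10C}.
\]
Note that $0<r<n$ by \eqref{eq:generic}. By Lemma~\ref{lem:witness}, it suffices to show that no witness has weight $e$.

Suppose that one does, and that it has $k=s-i$ heavy rows. Count defects with sign $+$ in light rows and with sign $-$ in heavy rows. By \eqref{eq:weight}, the signed number of defects is $in+r$. We will find an $m\times m$ submatrix with $y-i$ heavy rows and with signed number of defects $im+z$. Its weight is $f$, which is a contradiction.

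\medskip
\emph{The range.} Let $D^+$ and $D^-$ be the sets of popular degrees on the light and heavy sides. Define
\[
\alpha(p)=(1-p)\min D^+-p\max D^-,\qquad \beta(p)=(1-p)\max D^+-p\min D^-.
\]
Then $\alpha(k/n)-o(1)\le i+r/n\le\beta(k/n)+o(1)$, and $k/n=s/n+o(1)$. Both functions are $2C$-Lipschitz, so $\alpha(q)-\eta/2\le i+\zeta\le\beta(q)+\eta/2$. Modulo $1$, each of $\alpha(q)$ and $\beta(q)$ has the form $-jq$ with $0\le j\le2C$. Hence \eqref{eq:generic} improves this to
\begin{equation}\label{eq:range}
\alpha(q)+\eta\le i+\zeta\le\beta(q)-\eta.
\end{equation}
In particular $|i|\le C+1$.

\medskip
\emph{The congruence.} Let $\ell$ be the greatest common divisor of all differences within $D^+$ and within $D^-$. Then $1\le\ell\le C$, so $\ell\mid Q$. Fix $d^+\in D^+$ and $d^-\in D^-$. For an exceptional row $u$, let $\Delta(u)=\deg u-d^+$ if $u$ is light, and $\Delta(u)=d^--\deg u$ if it is heavy. Reducing \eqref{eq:weight} modulo $\ell$ and using the choice of $n,s,r$, we get
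\begin{equation}\label{eq:res}
im+z\equiv(m-y+i)d^+-(y-i)d^-+\sum_u\Delta(u)\pmod\ell.
\end{equation}

Any $\ell$ integers include a nonempty subfamily whose sum is divisible by $\ell$. So every finite family of integers has a subfamily of fewer than $\ell$ members with the same sum modulo $\ell$. We may thus restrict the sum in \eqref{eq:res} to a set $\cR$ of fewer than $\ell$ exceptional rows.

Let $U$ be the union of the kernels, so that $|U|=O_C(1)$. Apply the same observation to the columns outside $U$ in which $\cR$ has a defect. It gives a set $U'$ of fewer than $\ell$ such columns for which the signed number $\rho$ of defects of $\cR$ in $U\cup U'$ is congruent modulo $\ell$ to the signed number of all defects of $\cR$. Note that $\rho=O_C(1)$. Discard the selected rows whose petals contain a defect column of $\cR$. At least $m$ rows remain in every sunflower.

Let $N^+$ be $m-y+i$ minus the number of light rows in $\cR$, and let $N^-$ be $y-i$ minus the number of heavy rows in $\cR$. Then $N^+=(1-q)m+O_C(1)$ and $N^-=qm+O_C(1)$. By \eqref{eq:res},
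\begin{equation}\label{eq:target}
\Theta:=im+z-\rho\equiv N^+d^+-N^-d^-\pmod\ell.
\end{equation}

\medskip
\emph{The submatrix.} We claim that we can choose $N^+$ light rows and $N^-$ heavy rows from the sunflowers whose signed degrees sum to $\Theta$. First include a reserve of $R$ rows from every sunflower, where $R=R(C)$ is large. The smallest and largest sums obtainable from the other rows are $\alpha(q)m+O_C(1)$ and $\beta(q)m+O_C(1)$. Changing one row at a time and using \eqref{eq:range}, we can bring the total within $C$ of $\Theta$. By \eqref{eq:target}, the error is a multiple of $\ell$. It is therefore an integer combination, with coefficients $O_C(1)$, of differences within $D^+$ and within $D^-$. Replacing reserved rows by rows of other sunflowers on the same side removes the error. This proves the claim.

Take these rows together with $\cR$. Take the columns of $U\cup U'$ and all columns in the petals of the chosen sunflower rows. By \eqref{eq:generic} we have $\eta\le\zeta\le1-\eta$. Since one of $b^+,b^-$ is zero, \eqref{eq:petals} shows that we have taken at most $(1-\eta)m+O_C(1)\le m$ columns. Complete them to $m$ columns by adding columns in which no chosen row has a defect. The resulting submatrix has $y-i$ heavy rows and signed number of defects $\Theta+\rho=im+z$, as required.
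\end{proof}

Since $\epsilon$ is arbitrary, \eqref{eq:Fsize} and Lemmas~\ref{lem:bounded} and \ref{lem:typical} prove the second assertion of Theorem~\ref{thm:positive}. In particular, $\sigma(m,f)=0$ for only $o(m^2)$ values of $f$. For the first assertion, fix $0<\epsilon<\frac12$. If $X\ge\epsilon m^2$, the number of exceptions is $o(m^2)=o(X)$. If $X<\epsilon m^2$, it is $o(X)+O(\epsilon X)$ by Lemma~\ref{lem:low}. Letting $\epsilon\to0$ completes the proof. \qed

\section{Concluding remarks}
Theorems~\ref{thm:avoid} and \ref{thm:positive} locate the transition between $m^{3/2}\Lambda(m)^{1/2}$ and $m^{3/2}(\log m)^{1/2}$. We have not determined its exact order.

\medskip
For large $m$, the number of absolutely avoidable pairs $(m,f)$ is at least $m^{3/2}(\log m)^{\delta/2}$ and is $o(m^2)$. We do not know whether it is $m^{3/2+o(1)}$. The exceptions in Theorem~\ref{thm:positive} are not confined to the two ends of $[0,m^2]$. If $m=2p$ with $p$ prime, then Lemma~\ref{lem:small} shows that no odd multiple $f<m^2/8$ of $p$ lies in $W_m(\cT)$. So $\sigma(m,f)=0$ for all these $f$.

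\medskip
Finally, it would be interesting to decide whether every $f\in\cF(m)$ satisfies $\sigma(m,f)>0$, and whether the bound $\frac12$ in Theorem~\ref{thm:gap} is attained.

\end{document}
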